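\documentclass[12pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\Wr{\mathbin{\rm wr}}
\newcommand\C{\mathcal{C}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\PP{\mathcal{P}}

\title[Covering numbers of symmetric groups]{The covering number of every symmetric group of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The covering number $\sigma(G)$ of a group $G$ is the least number of proper subgroups with union $G$. The value of $\sigma(S_n)$ was known for $n$ odd, for $n$ divisible by $6$, and for $n\le14$. We determine it for all remaining $n$ and list the minimal covers by maximal subgroups. For all sufficiently large even $n$, we also find the exact size of a largest pairwise generating subset of $S_n$. It equals $\sigma(S_n)$ if and only if $6$ divides $n$.
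\end{abstract}

\maketitle

\section{Introduction}

A \emph{cover} of a finite noncyclic group $G$ is a collection of proper subgroups whose union is $G$. A cover with as few members as possible is \emph{minimal}, and its size is the \emph{covering number} $\sigma(G)$, introduced by Cohn \cite{C}. Enlarging the members of a cover does no harm, so $\sigma(G)$ is attained by maximal subgroups. If $G$ is $2$-generated, let $\omega(G)$ be the largest size of a subset of $G$ in which every two distinct elements generate $G$. A proper subgroup contains at most one element of such a subset, and hence $\omega(G)\le\sigma(G)$.

Tomkinson \cite{T} found the covering number of every noncyclic solvable group. For symmetric groups, Mar\'oti \cite{M} proved that $\sigma(S_n)=2^{n-1}$ for odd $n\ge 3$, except that the case $n=9$ was settled later by Kappe, Nikolova-Popova, and Swartz \cite{KNS}. Mar\'oti also proved that $\sigma(S_n)\sim\frac12\binom{n}{n/2}$ for even $n$. For $n=4,6,8,10,12,14$ the values are $4$, $13$, $64$, $221$, $761$, $3096$; see \cite{T,AAS,KNS,OS}. Swartz \cite{Sw} determined $\sigma(S_n)$ for all $n\ge18$ divisible by $6$, and showed that the minimal cover by maximal subgroups is then unique. To our knowledge no other exact value was known; compare the introduction of \cite{FGM}.

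As for $\omega(S_n)$, Blackburn \cite{B} showed that it equals $\sigma(S_n)$ for large odd $n$, and Stringer \cite{St} did so for all odd $n\ge17$. For even $n$, Fumagalli, Garonzi, and Mar\'oti \cite{FGM} obtained the asymptotic formula $\omega(S_n)\sim\frac12\binom n{n/2}$.

This paper completes the determination of $\sigma(S_n)$. For even $n\ge16$, put $k=\lfloor n/3\rfloor$ and
\[
\Sigma(n)=\frac12\binom{n}{n/2}+
\begin{cases}
\sum_{i=0}^{k-1}\binom ni & \text{if } n\equiv0\pmod 6,\\[3pt]
\sum_{i=0}^{k}\binom ni & \text{if } n\equiv2\pmod 6,\\[3pt]
\sum_{i=0}^{k-2}\binom ni+\binom nk & \text{if } n\equiv4\pmod 6.
\end{cases}
\]

\begin{thm}\label{thm:main}
Let $n\ge16$ be even. Then $\sigma(S_n)=\Sigma(n)$, unless $n\in\{18,22\}$, in which case $\sigma(S_n)=\Sigma(n)-\binom n2$. The number of minimal covers of $S_n$ by maximal subgroups is $1$ if $6\mid n$ or $n=22$, and is $n+1$ otherwise.
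\end{thm}

The case $6\mid n$ is the theorem of Swartz \cite[Theorem 1.1]{Sw}, which we quote. (For $n=18$ his sum evaluates to $36773$.) The first new values are
\[
\sigma(S_{16})=11500,\qquad \sigma(S_{20})=152838,\qquad \sigma(S_{22})=558472.
\]
The proof needs no computer search. For the second theorem, put
\[
\Delta(n)=
\begin{cases}
0 & \text{if } n\equiv0\pmod 6,\\[2pt]
\big\lceil\frac13\big(\binom n{k-2}+\binom n{k-1}\big)\big\rceil & \text{if } n\equiv2\pmod 6,\\[4pt]
\big\lceil\frac12\big(\binom n{k}-\binom n{k-1}\big)\big\rceil & \text{if } n\equiv4\pmod 6.
\end{cases}
\]

\begin{thm}\label{thm:omega}
For every even $n\ge16$ we have $\omega(S_n)\le\Sigma(n)-\Delta(n)$, with equality if $n$ is sufficiently large. In particular, $\omega(S_n)<\sigma(S_n)$ for every even $n\ge16$ not divisible by $6$, while $\omega(S_n)=\sigma(S_n)$ for all sufficiently large multiples of $6$.
\end{thm}

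The criterion used in \cite{Sw} proves uniqueness along with minimality, so it cannot apply when there are $n+1$ minimal covers. We keep its test elements, in slightly modified form, for the stabilizers of small sets, and treat sets of size close to $n/3$ by extremal set theory. Averaging over partitions of a set goes back to Kleitman \cite{K}, and Frankl and Kupavskii \cite{FK} solved a related problem, without our parity conditions, in which the extremal families also fail to be unique. The Erd\H{o}s--Ko--Rado theorem was already applied to $S_{10}$ in \cite{KNS}; here we combine it with the eigenvalue argument of Hoffman and Lov\'asz \cite{L}. The lower bound in Theorem \ref{thm:omega} joins Baranyai's rounding method \cite{Ba} to the Local Lemma argument of \cite{B,FGM}.

Throughout, $n=2m\ge16$, $k=\lfloor n/3\rfloor$, $\Omega=\{1,\dots,n\}$, and $N_i=\binom ni$. The \emph{cycle structure} of a permutation is the list of its cycle lengths, fixed points included, and we identify a cycle with the set of its points. Since $N_{i-1}\le N_i/2$ for $1\le i\le k$, we have
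\begin{equation}\label{eq:geom}
N_0+N_1+\dots+N_{h-1}<N_h\qquad(1\le h\le k).
\end{equation}

Section \ref{sect:sub} collects facts about maximal subgroups, and Section \ref{sect:ineq} gives inequalities that hold for every cover. The cases $n\equiv2$ and $n\equiv4\pmod6$ of Theorem \ref{thm:main} are proved in Sections \ref{sect:two} and \ref{sect:four}. Section \ref{sect:omega} contains the proof of Theorem \ref{thm:omega}.

\section{Maximal subgroups of symmetric groups}\label{sect:sub}

A \emph{bisection} is a partition of $\Omega$ into two sets of size $m$. The maximal subgroups of $S_n$ are of four kinds:
\begin{itemize}
\item[(1)] the alternating group $A_n$;
\item[(2)] the stabilizers $M_X=M_{\Omega\setminus X}$ of the nonempty proper subsets $X$ of $\Omega$ with $|X|\ne m$;
\item[(3)] the $N_m/2$ stabilizers of bisections, isomorphic to $S_m\Wr S_2$;
\item[(4)] all others, which we call \emph{residual}. These are either primitive or of the form $S_{n/d}\Wr S_d$, with $d\ge3$ blocks.
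\end{itemize}
A cycle structure is \emph{admissible} if it has two or three parts, some part is odd, and no part equals $m$.

\begin{lem}\label{lem:elts}
Let $g\in S_n$.
\begin{itemize}
\item[(i)] If $g$ is an $n$-cycle, then it lies in exactly one nonresidual maximal subgroup, and this is the stabilizer of a bisection.
\item[(ii)] If $g$ has admissible cycle structure, then the nonresidual maximal subgroups containing it are the $M_X$ with $X$ a cycle of $g$, together with $A_n$ if $g$ has two cycles.
\item[(iii)] If $g$ is odd and stabilizes no bisection, then it has an odd number of cycles, at least two of which have odd length, and it leaves no set of size $m$ invariant.
\end{itemize}
\end{lem}

\begin{proof}
As $n$ is even, $g$ is odd exactly when it has an odd number of cycles, and the number of cycles of odd length is even. Also, $g$ interchanges the halves of some bisection exactly when all its cycles have even length. This gives (iii). An $n$-cycle is odd and transitive, and the only bisection it stabilizes consists of the orbits of its square. This gives (i). Finally, if $g$ has at most three cycles, every nonempty proper invariant set is a cycle or the complement of a cycle, and (ii) follows.
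\end{proof}

We use three published facts about primitive groups.

\begin{lem}\label{lem:prim}
\begin{itemize}
\item[(i)] {\rm\cite[Corollary 1.2]{M2}} A primitive subgroup of $S_n$ not containing $A_n$ has order less than $3^n$.
\item[(ii)] {\rm\cite[Appendix B]{DM}} A primitive subgroup of $S_{16}$ not containing $A_{16}$ lies in a conjugate of ${\rm AGL}(4,2)$, and hence in $A_{16}$.
\item[(iii)] {\rm\cite{LS}} The group $S_n$ has $(\frac12+o(1))n$ conjugacy classes of maximal subgroups.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:index}
Let $H$ be a residual maximal subgroup of $S_n$.
\begin{itemize}
\item[(i)] If $n=16$, then $|S_n:H|\ge2027025$.
\item[(ii)] If $n\ge20$ and $3\nmid n$, then $|S_n:H|>n^32^n/30$.
\item[(iii)] Let $d_0\in\{5,7\}$. If $H$ is primitive or has at least $d_0$ blocks, then $|S_n:H|\ge d_0^{\,n}/n^{O(1)}$.
\end{itemize}
\end{lem}

\begin{proof}
The index of $S_b\Wr S_d$ in $S_{bd}$ is
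\[
I(b,d)=\frac{(bd)!}{b!^d\,d!}=\prod_{j=1}^d\binom{jb-1}{b-1},\qquad\text{and}\qquad\binom{jb-1}{b-1}\ge j^{b-1}.
\]
Part (i) follows from Lemma \ref{lem:prim}(ii), since $I(2,8)=2027025$ and $I(4,4)=2627625$.

For (ii), let $B(n)=n^32^n/30$, so that $B(20)<2.8\cdot10^8$. If $H$ is primitive, its index exceeds $n!/3^n$. This number exceeds $6.9\cdot10^8$ at $n=20$, and from there on it grows by a factor of at least $7$ when $n$ increases by $1$, while $B(n)$ grows by a factor less than $3$.

If $H=S_b\Wr S_d$, then $b\ne3$ and $d\ge4$. The numbers
\[
I(2,10)=654729075,\qquad I(4,5)=2546168625,\qquad I(5,4)=488864376
\]
all exceed $B(20)$. Every pair $(b,d)$ in question is reached from one of these three by steps of two kinds. The step from $(b,4)$ to $(b+1,4)$, with $b\ge5$, multiplies $I$ by $(4b+1)\cdots(4b+4)/(b+1)^4\ge81$ and $B$ by $16(1+1/b)^3<28$. The step from $(b,d)$ to $(b,d+1)$ multiplies $B$ by $2^b(1+1/d)^3<2^{b+1}$. It multiplies $I$ by $2d+1\ge21$ if $b=2$, and by at least $5^{b-1}>2^{b+1}$ if $b\ge4$. This proves (ii).

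In (iii), the primitive case follows from Lemma \ref{lem:prim}(i). If $d\ge134$, then $I(b,d)\ge d!^{\,b-1}\ge(d/e)^{n/2}\ge7^n$. For each of the finitely many smaller $d$, Stirling's formula gives $I(n/d,d)\ge d^n/n^{O(1)}$.
\end{proof}

\section{Inequalities satisfied by every cover}\label{sect:ineq}

Let $\C$ be a cover of $S_n$ by maximal subgroups. The following notation is in force until the end of Section \ref{sect:four}.
\begin{itemize}
\item $\F$ is the family of sets $X$ with $M_X\in\C$. For $j\neq m$, the proportion of $j$-subsets of $\Omega$ that lie in $\F$ is $f_j$. Thus $f_j=f_{n-j}$.
\item $\varphi=\max\{f_j:k+2\le j<m\}$.
\item $\alpha=1$ if $A_n\in\C$, and $\alpha=0$ otherwise.
\item $\beta$ is the proportion of bisections whose stabilizers belong to $\C$.
\item $t$ is the number of residual members of $\C$, and $\tau(\lambda)$ is the proportion of the elements with cycle structure $\lambda$ that lie in a residual member of $\C$.
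\end{itemize}
Then
\begin{equation}\label{eq:size}
|\C|=\alpha+\beta\frac{N_m}2+\sum_{j=1}^{m-1}N_jf_j+t,\qquad\text{and}\qquad \sum_{j=k+2}^{m-1}N_jf_j\ge N_{k+2}\,\varphi .
\end{equation}

We define admissible cycle structures $\mu_i$ for $0\le i<k$, following \cite[Section 5]{Sw}. Let $\mu_1=(1,m-2,m+1)$, and let
\begin{align*}
\mu_0&=(m-1,m+1),&\mu_2&=(2,m-1,m-1)&&\text{if $m$ is even},\\
\mu_0&=(m-2,m+2),&\mu_2&=(2,m-4,m+2)&&\text{if $m$ is odd}.
\end{align*}
For $i\ge3$, let $\mu_i=(i,r_i,s_i)$, where $r_i+s_i=n-i$, $0\le s_i-r_i\le2$, and $r_i,s_i$ are not both even. These conditions determine $r_i$ and $s_i$, and they imply $s_i<m$.

\begin{lem}\label{lem:basic}
Suppose that $3\nmid n$.
\begin{itemize}
\item[(i)] $1-\beta\le\tau((n))$ and $1-\alpha\le\varphi+\tau(\mu_0)$.
\item[(ii)] Let $\lambda=(a,b,c)$ be admissible, and let $(A,B,C)$ be a uniformly random partition of $\Omega$ with parts of sizes $a,b,c$. The probability that none of $A,B,C$ lies in $\F$ is at most $\tau(\lambda)$. In particular, $1-f_a\le f_b+f_c+\tau(\lambda)$.
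\end{itemize}
\end{lem}

\begin{proof}
Put independent uniformly random cycles on $A$, $B$, and $C$. The result is a uniformly random element with cycle structure $\lambda$. By Lemma \ref{lem:elts}(ii), if none of the parts lies in $\F$, then only a residual member of $\C$ can contain this element. This proves (ii). The same argument proves the second inequality in (i), because the smaller part of $\mu_0$ is at least $k+2$. The first inequality holds by Lemma \ref{lem:elts}(i), as the bisection stabilizers divide the $n$-cycles into sets of equal size.
\end{proof}

The next lemma shows that residual subgroups never pay for themselves. Let $z_\lambda$ be the order of the centralizer of an element with cycle structure $\lambda$.

\begin{lem}\label{lem:residual}
Let $\iota$ be the least index of a residual maximal subgroup of $S_n$.
\begin{itemize}
\item[(i)] We have $\tau(\lambda)\le tz_\lambda/\iota$. If $\lambda$ is the cycle structure of an odd permutation, then $\tau(\lambda)\le tz_\lambda/(2\iota)$.
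\item[(ii)] Suppose that $n\ge20$ and $3\nmid n$. Give the cycle structures $\lambda$ with three parts nonnegative weights $w_\lambda$ of total at most $4N_k$, and put
\[
R=\frac{N_m}2\,\tau((n))+\tau(\mu_0)+\sum_\lambda w_\lambda\tau(\lambda).
\]
Then $R<t$ or $R=t=0$.
\end{itemize}
\end{lem}

\begin{proof}
There are $n!/z_\lambda$ elements with cycle structure $\lambda$. A residual subgroup has at most $n!/\iota$ elements, and at most half of them are odd. This gives (i).

In (ii), three parts cannot all be equal, so $z_{(a,b,c)}\le2abc\le2n^3/27$. Also $z_{\mu_0}\le m^2\le 2n^3/27$. We have $2N_k<N_{k+2}\le N_m$, and $N_m<2^n/5$ because $N_m/2^n$ decreases with $n$ and is less than $1/5$ at $n=20$. Hence
\[
\frac{N_m}2\,n+z_{\mu_0}+\sum_\lambda w_\lambda z_\lambda\le\frac{nN_m}2+(2N_m+1)\frac{2n^3}{27}<\frac{n^3N_m}6<\frac{n^32^n}{30}<\iota
\]
by Lemma \ref{lem:index}(ii). Now apply (i).
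\end{proof}

\section{Values of $n$ congruent to $2$ modulo $6$}\label{sect:two}

In this section $n=3k+2$, where $k\ge6$ is even. Note that $m=3k/2+1$ and $N_{k+1}=2N_k$.

Let $\C_n$ consist of $A_n$, the bisection stabilizers, and the $M_X$ with $1\le|X|\le k$. For $p\in\Omega$, obtain $\C_n(p)$ from $\C_n$ by replacing the stabilizers of the $k$-sets by the $M_X$ with $|X|\in\{k,k+1\}$ and $p\in X$. These $n+1$ collections are distinct. Since $\binom{n-1}{k-1}+\binom{n-1}k=N_k$, each has $\Sigma(n)$ members.

\begin{lem}\label{lem:cover2}
The collections $\C_n$ and $\C_n(p)$ are covers of $S_n$.
\end{lem}

\begin{proof}
It is enough to consider an odd permutation $g$ that stabilizes no bisection and has no cycle of length less than $k$. By Lemma \ref{lem:elts}(iii), $g$ has exactly three cycles, two of which have odd length. So its cycle structure is $(k,k+1,k+1)$. The stabilizer of its $k$-cycle belongs to $\C_n$, and the stabilizer of the cycle through $p$ belongs to $\C_n(p)$.
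\end{proof}

Return to the arbitrary cover $\C$. Let $(A,B,C)$ be a uniformly random partition of $\Omega$ with parts of sizes $k,k+1,k+1$, and let $\varepsilon$ be the probability that both $B$ and $C$ lie in $\F$. For $1\le i\le k$ define the admissible cycle structure
\[
\lambda_i=\begin{cases}(i,\,k+1,\,2k+1-i)&\text{if } i\ne k/2,\\ \mu_{k/2}&\text{if } i=k/2.\end{cases}
\]
The exception is needed because $2k+1-i=m$ when $i=k/2$. In the next lemma, $\varepsilon$ appears as a loss in the first inequality and as the only possible gain from $(k+1)$-sets in the second.

\begin{lem}\label{lem:eps}
We have
\begin{align*}
1-f_k&\le 2f_{k+1}-\varepsilon+\tau(\lambda_k),\\
1-f_i&\le\varepsilon+2\varphi+2\tau(\lambda_i)\qquad(1\le i<k).
\end{align*}
\end{lem}

\begin{proof}
The probability that $B$ or $C$ lies in $\F$ is $2f_{k+1}-\varepsilon$, so the first inequality follows from Lemma \ref{lem:basic}(ii).

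Let $i<k$ and $i\ne k/2$, and let $A'$ be a uniformly random $i$-subset of $A$. Each of
\[
\big(A',\,B,\,C\cup(A\setminus A')\big)\qquad\text{and}\qquad\big(A',\,C,\,B\cup(A\setminus A')\big)
\]
is a uniformly random partition with part sizes $\lambda_i$. Suppose that $A'\notin\F$. If $B$ and $C$ do not both lie in $\F$, then one of these two partitions has neither its first nor its second part in $\F$. That partition then has its third part in $\F$ or no part in $\F$. By Lemma \ref{lem:basic}(ii),
\[
1-f_i\le\varepsilon+2\big(f_{2k+1-i}+\tau(\lambda_i)\big).
\]
Here $f_{2k+1-i}\le\varphi$, since $k+2\le2k+1-i\le n-(k+2)$.

If $i=k/2$, then $3\le i\le k-3$, so $r_i+s_i\ge2k+5$ and $k+2\le r_i\le s_i<m$. Lemma \ref{lem:basic}(ii) gives $1-f_i\le2\varphi+\tau(\lambda_i)$.
\end{proof}

\begin{lem}\label{lem:exact}
Suppose that every partition of $\Omega$ into sets of sizes $k,k+1,k+1$ has exactly one part in $\F$. Then the members of $\F$ of size $k$ or $k+1$ are either precisely the $k$-sets, or precisely the sets of these two sizes that contain some fixed point $p$.
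\end{lem}

\begin{proof}
If $\F$ contains no $(k+1)$-set, then it contains every $k$-set. So assume that it contains a $(k+1)$-set. By hypothesis, it does not contain two disjoint ones.

Let $\chi$ be the indicator function of $\F$. For distinct points $p,q$ and a $k$-set $U\subseteq\Omega\setminus\{p,q\}$, put $D_{pq}(U)=\chi(U\cup\{p\})-\chi(U\cup\{q\})$. If $U,V,W$ are $k$-sets that partition $\Omega\setminus\{p,q\}$, then comparing the partitions $(W,U\cup\{p\},V\cup\{q\})$ and $(W,U\cup\{q\},V\cup\{p\})$ gives $D_{pq}(U)=D_{pq}(V)$. Two $k$-subsets of $\Omega\setminus\{p,q\}$ that differ in one point are both disjoint from a third. Therefore $D_{pq}$ is constant.

Since $\chi$ is not constant on $(k+1)$-sets, we have $D_{pq}=1$ for some $p,q$. So $\F$ contains every $(k+1)$-set that contains $p$ and misses $q$. Any $(k+1)$-set missing $p$ is disjoint from one of these, and so is not in $\F$. For any $q'\ne p$, evaluating at a set $U$ that misses $p,q,q'$ now gives $D_{pq'}=1$. Hence the $(k+1)$-sets in $\F$ are exactly those containing $p$. The hypothesis then forces the same description of the $k$-sets.
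\end{proof}

\begin{thm}\label{thm:two}
Let $n\equiv2\pmod6$ and $n\ge20$. Then $\sigma(S_n)=\Sigma(n)$, and the minimal covers by maximal subgroups are $\C_n$ and the $\C_n(p)$, $p\in\Omega$.
\end{thm}

\begin{proof}
Let $T=\sum_{i=0}^{k-1}N_i$, so that $T<N_k$ by \eqref{eq:geom} and $2T<N_{k+1}<N_{k+2}$. Put
\[
R=\frac{N_m}2\,\tau((n))+\tau(\mu_0)+N_k\tau(\lambda_k)+2\sum_{i=1}^{k-1}N_i\tau(\lambda_i).
\]
The weights of the $\lambda_i$ total less than $3N_k$, so Lemma \ref{lem:residual}(ii) applies to $R$. By \eqref{eq:size} and Lemmas \ref{lem:basic}(i) and \ref{lem:eps},
\begin{align*}
\Sigma(n)-|\C|&\le(1-\alpha)+(1-\beta)\frac{N_m}2+\sum_{i=1}^kN_i(1-f_i)-2N_kf_{k+1}-N_{k+2}\varphi-t\\
&\le-(N_k-T)\,\varepsilon-(N_{k+2}-2T)\,\varphi-(t-R)\\
&\le0 .
\end{align*}
With Lemma \ref{lem:cover2}, this proves that $\sigma(S_n)=\Sigma(n)$.

If $|\C|=\Sigma(n)$, then $\varepsilon=\varphi=t=0$, and every $\tau(\lambda)$ vanishes. The same two lemmas give $\alpha=\beta=1$ and $f_i=1$ for $1\le i<k$, and then \eqref{eq:size} gives $f_k+2f_{k+1}=1$. So the number of parts of $(A,B,C)$ in $\F$ has mean $1$. By Lemma \ref{lem:basic}(ii) it is never $0$, so it is always $1$. Lemma \ref{lem:exact} now identifies $\C$.
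\end{proof}

\section{Values of $n$ congruent to $4$ modulo $6$}\label{sect:four}

In this section $n=3k+1$, where $k\ge5$ is odd. Let $J=\{1,\dots,k-2\}$ if $n\ne22$, and let $J=\{1,3,4,5\}$ if $n=22$.

Let $\C_n$ consist of $A_n$, the bisection stabilizers, and the $M_X$ with $|X|\in J\cup\{k\}$. For $n\neq22$ and $p\in\Omega$, obtain $\C_n(p)$ from $\C_n$ by replacing the stabilizers of the $k$-sets by the $M_X$ with $|X|\in\{k-1,k\}$ and $p\notin X$. These collections are distinct and have the same size, which is $\Sigma(n)$ if $n\ne22$ and $\Sigma(22)-\binom{22}2$ if $n=22$.

\begin{lem}\label{lem:cover4}
The collection $\C_n$ is a cover of $S_n$, and so is $\C_n(p)$ when $n\ne22$.
\end{lem}

\begin{proof}
Let $g$ be odd, and suppose that it stabilizes no bisection and no set whose size is in $J$. We apply Lemma \ref{lem:elts}(iii).

If $n\ne22$, all cycles of $g$ have length at least $k-1$. So there are three cycles, two of odd length, and the cycle structure is $(k-1,k,k+2)$ or $(k,k,k+1)$. In both cases $g$ has a $k$-cycle. It also has two cycles with lengths in $\{k-1,k\}$, and one of these misses $p$.

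Let $n=22$, and suppose that $g$ has no $7$-cycle. It has two cycles of odd length at least $9$. Neither has length $11$, and together they do not exhaust $\Omega$, so both have length $9$. The remaining four points form an invariant set, which is a contradiction.
\end{proof}

For the lower bound we treat sets of sizes $k-1$ and $k$ together, by adding a point to $\Omega$. Let $v=n+1$, and let $\G$ be the family of $k$-subsets $Y$ of $\Omega\cup\{\infty\}$ such that $Y\setminus\{\infty\}\notin\F$. Thus
\begin{equation}\label{eq:G}
|\G|-\binom{v-1}{k-1}=N_k(1-f_k)-N_{k-1}f_{k-1}.
\end{equation}
Write $\lambda'=(k,k,k+1)$ and $\lambda''=(k-1,k,k+2)$. Both are admissible.

\begin{lem}\label{lem:kneser}
We have
\[
N_k(1-f_k)-N_{k-1}f_{k-1}\le\Big(1+\frac2k\Big)N_k\big(f_{k+1}+\tau(\lambda')\big)+2N_k\big(\varphi+\tau(\lambda'')\big).
\]
Moreover, if $f_{k+1}=\varphi=t=0$, then no two members of $\G$ are disjoint.
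\end{lem}

\begin{proof}
Let $(Y,Z)$ be a uniformly random pair of disjoint $k$-subsets of $\Omega\cup\{\infty\}$, and let $\pi$ be the probability that both lie in $\G$. Delete $\infty$ from the partition formed by $Y$, $Z$, and the remaining $k+2$ points. This leaves a uniformly random partition of $\Omega$ with part sizes $\lambda'$ with probability $(k+2)/v$, and one with part sizes $\lambda''$ with probability $2k/v$. If $Y,Z\in\G$, then either the third part lies in $\F$ or no part does. By Lemma \ref{lem:basic}(ii),
\begin{equation}\label{eq:pi}
v\pi\le(k+2)\big(f_{k+1}+\tau(\lambda')\big)+2k\big(\varphi+\tau(\lambda'')\big).
\end{equation}
This proves the last assertion.

The Kneser graph, in which two $k$-subsets of a $v$-set are adjacent when they are disjoint, has valency $\binom{v-k}k$ and least eigenvalue $-\binom{v-k-1}{k-1}$; see \cite{L} or \cite{GM}. The ratio of the second number to the first is $-k/(v-k)$. Let $\gamma=|\G|/\binom vk$. Writing the indicator function of $\G$ as the constant $\gamma$ plus a function of mean zero and variance $\gamma(1-\gamma)$, we get
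\[
\pi\ge\gamma^2-\frac k{v-k}\,\gamma(1-\gamma)=\frac v{v-k}\,\gamma\Big(\gamma-\frac kv\Big)\ge\frac k{v-k}\Big(\gamma-\frac kv\Big),
\]
where the last step is $(\gamma-k/v)^2\ge0$. Since $\binom vk=vN_k/(v-k)$, it follows that
\[
|\G|-\binom{v-1}{k-1}=\binom vk\Big(\gamma-\frac kv\Big)\le\frac{N_k}{k}\,v\pi .
\]
Now use \eqref{eq:G} and \eqref{eq:pi}.
\end{proof}

\begin{lem}\label{lem:low}
For $i\in J$ we have $1-f_i\le f_{k+1}+2\varphi+\tau(\mu_i)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}(ii), it suffices to show that the two larger parts of $\mu_i$ have the forms $j_1$ or $n-j_1$, and $j_2$ or $n-j_2$, with $k+1\le j_1<m$ and $k+2\le j_2<m$. For $3\le i\le k-2$ this follows from $r_i+s_i\ge2k+3$. For $i=1$ take $(j_1,j_2)=(m-2,m-1)$. For $i=2$ take $(m-1,m-1)$ if $m$ is even. If $i=2$ and $m$ is odd, then $n\ne22$ forces $n\ge34$, and we may take $(m-4,m-2)$.
\end{proof}

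Put $T=\sum_{i=0}^{k-2}N_i$, so that $T<N_{k-1}<N_k/2$ by \eqref{eq:geom}, and put
\[
R=\frac{N_m}2\,\tau((n))+\tau(\mu_0)+\Big(1+\frac2k\Big)N_k\tau(\lambda')+2N_k\tau(\lambda'')+\sum_{i\in J}N_i\tau(\mu_i).
\]

\begin{lem}\label{lem:numbers}
The numbers
\[
c_1=N_{k+1}-\Big(1+\frac2k\Big)N_k-T\qquad\text{and}\qquad c_2=N_{k+2}-2N_k-2T
\]
are positive. Moreover, $R<t$ or $R=t=0$.
\end{lem}

\begin{proof}
For $k\ge9$ we have $N_{k+1}/N_k=(2k+1)/(k+1)\ge1.9$ and $N_{k+2}/N_{k+1}=2k/(k+2)\ge18/11$. So $N_{k+2}>3N_k$, and both numbers are positive because $T<N_k/2$. The other two cases can be read from the following table.
\[
\begin{array}{c|rrrr}
n&T&N_k&N_{k+1}&N_{k+2}\\\hline
16&697&4368&8008&11440\\
22&35443&170544&319770&497420
\end{array}
\]
The weights in $R$ of the cycle structures with three parts total at most $(3+2/k)N_k+T<4N_k$. So Lemma \ref{lem:residual}(ii) proves the last assertion for $n\ge22$. For $n=16$, the odd permutations occurring in $R$ have the following weights and centralizer orders.
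\[
\begin{array}{c|cccccc}
\lambda&(16)&(5,5,6)&(4,5,7)&(1,6,9)&(2,7,7)&(3,6,7)\\\hline
\text{weight}&6435&6115.2&8736&16&120&560\\
z_\lambda&16&300&140&54&196&126
\end{array}
\]
The six products sum to $3255504$, and $z_{\mu_0}=63$. By Lemmas \ref{lem:residual}(i) and \ref{lem:index}(i),
\[
R\le\frac{3255504/2+63}{2027025}\,t\le0.81\,t.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:four}
Let $n\equiv4\pmod6$ and $n\ge16$. Then $\sigma(S_n)=|\C_n|$. If $n\ne22$, the minimal covers by maximal subgroups are $\C_n$ and the $\C_n(p)$, $p\in\Omega$. If $n=22$, the only one is $\C_{22}$.
\end{thm}

\begin{proof}
Let $E=N_2f_2$ if $n=22$, and $E=0$ otherwise. By \eqref{eq:size} and Lemmas \ref{lem:basic}(i), \ref{lem:kneser}, \ref{lem:low}, and \ref{lem:numbers},
\begin{align*}
|\C_n|-|\C|&\le(1-\alpha)+(1-\beta)\frac{N_m}2+\sum_{i\in J}N_i(1-f_i)+\big(N_k(1-f_k)-N_{k-1}f_{k-1}\big)\\
&\qquad-N_{k+1}f_{k+1}-N_{k+2}\varphi-t-E\\
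&\le-c_1f_{k+1}-c_2\varphi-(t-R)-E\\
&\le0 .
\end{align*}
With Lemma \ref{lem:cover4}, this proves that $\sigma(S_n)=|\C_n|$.

Suppose that $|\C|=|\C_n|$. Then $f_{k+1}=\varphi=t=E=0$. Hence $\alpha=\beta=1$ and $f_i=1$ for all $i\in J$, and \eqref{eq:size} and \eqref{eq:G} give $|\G|=\binom{v-1}{k-1}$. By Lemma \ref{lem:kneser}, any two members of $\G$ meet. The Erd\H{o}s--Ko--Rado theorem, with its case of equality \cite{EKR,GM}, says that for $v>2k$ such a family consists of all $k$-sets through one point. If that point is $\infty$, then $\C=\C_n$. If it is $p\in\Omega$ and $n\ne22$, then $\C=\C_n(p)$.

Finally, let $n=22$. Then $f_2=0$ and $f_{13}=f_9=0$, so Lemma \ref{lem:basic}(ii), applied to $(2,7,13)$, gives $f_7=1$. Hence the point is $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Theorems \ref{thm:two} and \ref{thm:four} with \cite[Theorem 1.1]{Sw}.
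\end{proof}

\section{Pairwise generating sets}\label{sect:omega}

Write $W=\Sigma(n)-\Delta(n)$.

\subsection{The upper bound}

\begin{lem}\label{lem:upper}
For every even $n\ge16$ we have $\omega(S_n)\le W$.
\end{lem}

\begin{proof}
If $6\mid n$, use $\omega(S_n)\le\sigma(S_n)$. Otherwise we give nonnegative weights to the maximal subgroups so that the subgroups containing any given element have total weight at least $1$. The sum of all weights is then at least $\omega(S_n)$. Give weight $1$ to $A_n$ and to each bisection stabilizer, and give weight $y_j$ to $M_X$ when $|X|=j<m$. Weights not specified are zero.

For $n=3k+1$, take $y_j=1$ for $j\le k-2$ and $y_{k-1}=y_k=\frac12$. As in the proof of Lemma \ref{lem:cover4}, only the cycle structures $(k-1,k,k+2)$ and $(k,k,k+1)$ need to be checked, and both receive weight $1$. The sum of the weights is $\Sigma(n)-\frac12(N_k-N_{k-1})$.

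For $n=3k+2$, take $y_j=1$ for $j\le k-3$, $y_{k-2}=y_{k-1}=\frac23$, and $y_k=y_{k+1}=\frac13$. Let $g$ be an odd permutation that stabilizes no bisection and has no cycle of length at most $k-3$. It has two cycles of odd length at least $k-1$. Since $2(k-1)+3(k-2)>n$, it has exactly three cycles, and its cycle structure is one of
\begin{gather*}
(k-2,k-1,k+5),\quad(k-2,k+1,k+3),\quad(k-1,k-1,k+4),\\
(k-1,k,k+3),\quad(k-1,k+1,k+2),\quad(k,k+1,k+1).
\end{gather*}
Each receives weight at least $1$. As $N_{k+1}=2N_k$, the sum of the weights is $\Sigma(n)-\frac13(N_{k-2}+N_{k-1})$. In both cases the lemma follows because $\omega(S_n)$ is an integer.
\end{proof}

\subsection{Choosing the orbits}

From now on $n$ is even and sufficiently large. The next lemma is a form of Baranyai's theorem \cite{Ba}. We include the standard proof by flows; see \cite{BS}.

\begin{lem}\label{lem:baranyai}
Let $\lambda^1,\dots,\lambda^L$ be partitions of the integer $n$, not necessarily distinct, in which each $h$ occurs as a part at most $N_h$ times in total. Then there are partitions $P^1,\dots,P^L$ of $\Omega$ such that $P^\ell$ has part sizes $\lambda^\ell$ and no set occurs twice as a part.
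\end{lem}

\begin{proof}
Regard each part $h$ of each $\lambda^\ell$ as a box of capacity $h$. We insert the points $1,\dots,n$ in turn, each into exactly one box of every $\lambda^\ell$, and maintain the following condition. After $u$ steps, for all $X\subseteq\{1,\dots,u\}$ and all $h$, the number $\nu$ of boxes with content $X$ and capacity $h$ is at most $\binom{n-u}{h-|X|}$. For $u=0$ this is the hypothesis, and for $u=n$ it is the conclusion.

Let $u<n$, and give a box with content $X$ and capacity $h$ the value $\theta=(h-|X|)/(n-u)\in[0,1]$. The values of the boxes of each $\lambda^\ell$ sum to $1$. The boxes are the edges of a bipartite multigraph joining the indices $\ell$ to the pairs $(X,h)$. By the integrality theorem for flows, the values can be rounded to $0$ or $1$ so that the sum at each vertex is rounded down or up. Insert $u+1$ into the boxes with value $1$. Of the $\nu$ boxes belonging to $(X,h)$, at most $\lceil\nu\theta\rceil\le\binom{n-u-1}{h-|X|-1}$ receive the new point, and at most $\lceil\nu(1-\theta)\rceil\le\binom{n-u-1}{h-|X|}$ do not. So the condition is preserved.
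\end{proof}

\begin{lem}\label{lem:frame}
There is a family $\PP$ of $W-N_m/2$ partitions of $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] The part sizes of each member form an admissible cycle structure and are at most $m+2$.
\item[(ii)] Exactly one member has two parts.
\item[(iii)] If $X$ and $Y$ are parts of different members, then $M_X\ne M_Y$.
\end{itemize}
\end{lem}

\begin{proof}
We first apply Lemma \ref{lem:baranyai} to a list of $W-N_m/2-N_0-N_1-N_2$ admissible cycle structures, all of whose parts $j$ satisfy $3\le j<m$.

\emph{Case $n=3k$.} Take $N_i$ copies of $\mu_i$ for $3\le i\le k-1$. Each $j<k$ occurs $N_j$ times, and $k$ occurs $N_{k-1}$ times, in $\mu_{k-1}=(k-1,k,k+1)$. Each $j>k$ occurs at most $N_{k-1}+2\sum_{i\le k-2}N_i<\frac32N_k<N_j$ times.

\emph{Case $n=3k+1$.} Take $N_i$ copies of $\mu_i$ for $3\le i\le k-2$, together with $N_{k-1}$ copies of $(k-1,k,k+2)$ and $\lfloor(N_k-N_{k-1})/2\rfloor$ copies of $(k,k,k+1)$. Each $j\le k$ occurs at most $N_j$ times. Each $j>k$ occurs at most $\frac12(N_k+N_{k-1})+2\sum_{i\le k-2}N_i<\frac74N_k<N_j$ times.

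\emph{Case $n=3k+2$.} Take $N_i$ copies of $\mu_i$ for $3\le i\le k-3$; here $r_i\ge k+2$. With $\Delta=\Delta(n)$, add the following.
\[
\begin{array}{c|cccc}
\text{structure}&(k-2,k+1,k+3)&(k-1,k,k+3)&(k-1,k+1,k+2)&(k,k+1,k+1)\\\hline
\text{copies}&N_{k-2}&\Delta&N_{k-1}-\Delta&N_k-\Delta
\end{array}
\]
Each $j\le k$ occurs $N_j$ times. The part $k+1$ occurs $N_{k-2}+N_{k-1}+2N_k-3\Delta\le N_{k+1}$ times. Each $j\ge k+2$ occurs at most $2\sum_{i<k}N_i<2N_k<N_j$ times.

The resulting partitions satisfy (iii), since their parts are distinct and have size less than $m$. Now, for each set $A$ with $|A|=i\in\{0,1,2\}$ in turn, we add a partition with part sizes $\mu_i$ by splitting $\Omega\setminus A$ into two sets. There are at least $\binom{n-2}{m-4}\ge2^n/n^{O(1)}$ choices for the first of these sets. At every stage the family has fewer than $2N_k$ members, and each part of a member rules out at most four choices. Since $N_k\le3^n/2^{n-k}<1.9^n$, some choice preserves (iii).
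\end{proof}

\subsection{Choosing the elements}

For $P\in\PP$, let $K_P$ be the set of permutations whose cycles are the parts of $P$. For a bisection $P$, let $K_P$ be the set of $n$-cycles that stabilize $P$. This gives $W$ disjoint sets $K_P$. Choose $g_P\in K_P$ uniformly and independently. The next proof follows the scheme of \cite[Section 3]{FGM}, where the case of two bisections already appears.

\begin{lem}\label{lem:prob}
There is an absolute constant $c>2$ such that, for large $n$ and all $P\ne Q$, the probability that $\langle g_P,g_Q\rangle\ne S_n$ is at most $c^{-n}$.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:elts} and \ref{lem:frame}, no nonresidual maximal subgroup contains both elements. An element $g$ lies in at most $|g^{S_n}\cap H|\,|C_{S_n}(g)|/|H|\le|C_{S_n}(g)|$ conjugates of a subgroup $H$. As $|C_{S_n}(g_P)|\le n^3$, Lemma \ref{lem:prim}(iii) shows that $g_P$ lies in $O(n^4)$ maximal subgroups. We may therefore condition on $g_P$ and bound the probability $\rho(H)$ that $g_Q\in H$, for a fixed residual $H$. It is enough to prove that $\rho(H)\le n^{O(1)}c_0^{-n}$ for some absolute constant $c_0>2$. We do this in every case but the last one below, which is treated directly.

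\emph{Case 1: $P$ or $Q$ belongs to $\PP$.} We may assume that $Q\in\PP$. Multinomial coefficients with three parts are at most $3^n$, so $|K_Q|\ge n!/(n^33^n)$. If $H$ is primitive or has at least $7$ blocks, Lemma \ref{lem:index}(iii) gives $\rho(H)\le n^{O(1)}(3/7)^n$.

Suppose that $H$ has $d$ blocks, where $3\le d\le6$, and contains some $g\in K_Q$. Let $d_1,\dots,d_r$, with $r\le3$, be the lengths of the orbits of $g$ on the blocks. A part $X$ of $Q$ meets just the blocks of one orbit, of length $d(X)$ say, and these cut it into $d(X)$ equal pieces. Every element of $H\cap K_Q$ permutes these pieces. A cycle on $X$ preserves exactly one partition of $X$ into $d(X)$ equal pieces. So, by Stirling's formula, a random cycle on $X$ preserves the given one with probability at most $n^{O(1)}d(X)^{-|X|}$. Hence
\[
\rho(H)\le n^{O(1)}\prod_{X\in Q}d(X)^{-|X|}=n^{O(1)}\Big(\prod_{j=1}^rd_j^{\,d_j}\Big)^{-n/d}.
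\]
There are finitely many possibilities for $(d_1,\dots,d_r)$, so it suffices to show that $\prod_jd_j^{\,d_j}>2^d$. This inequality fails only for
\[
(2,2),\quad(2,1,1),\quad(2,2,2),\quad(1,1,1),\quad(2,2,1),\quad(3,1,1),\quad(2,1).
\]
In the first two cases $g$ has an invariant set of size $m$. In the third, all its cycles have even length. In the next three, $d$ is odd, so the blocks have even size; each cycle is a union of blocks, and again all cycles have even length. In the last case the two interchanged blocks contain $2n/3>m+2$ points, so they carry two cycles, both of even length. The third block is then a single cycle, of even length $n/3$. All seven cases contradict admissibility.

\emph{Case 2: $P$ and $Q$ are bisections.} Now $|K_P|=|K_Q|=2(n-1)!/N_m\ge n!/(n2^n)$. If $H$ is primitive or has at least $5$ blocks, Lemma \ref{lem:index}(iii) gives $\rho(H)\le n^{O(1)}(2/5)^n$.

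The only system of $d$ blocks preserved by an $n$-cycle $g$ consists of the orbits of $g^d$. So if $H$ has $3$ blocks and meets $K_Q$, the common refinement of $Q$ and the blocks of $H$ consists of six sets of size $n/6$. Then $H\cap K_Q$ lies in a single subgroup $S_{n/6}\Wr S_6$, and $\rho(H)\le n^{O(1)}3^{-n}$.

Finally, suppose that $H$ has $4$ blocks and meets both $K_P$ and $K_Q$. Each half of $P$ or $Q$ is a union of two blocks. As $P\ne Q$, the blocks are the four intersections of a half of $P$ with a half of $Q$, so there is at most one such $H$. By independence, it contains both $g_P$ and $g_Q$ with probability at most $(n2^n/|S_n:H|)^2\le n^{O(1)}4^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
The upper bound is Lemma \ref{lem:upper}. For the lower bound we use the Lov\'asz Local Lemma \cite[Corollary 5.1.2]{AS}: if each of finitely many events has probability at most $q$ and is mutually independent of all but at most $D$ of the others, and $eq(D+1)\le1$, then with positive probability none of them occurs. The event $\langle g_P,g_Q\rangle\ne S_n$ is mutually independent of the events involving neither $P$ nor $Q$. So we may take $D=2W\le2^{n+1}$ and, by Lemma \ref{lem:prob}, $q=c^{-n}$. For large $n$ it follows that some choice of the $W$ elements $g_P$ generates $S_n$ pairwise.

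The last sentence of the theorem now follows from Theorem \ref{thm:main}, since $\Delta(n)>0$ when $6\nmid n$ and $\Delta(22)=47966>\binom{22}2$.
\end{proof}

We have not determined how large $n$ must be for equality to hold in Theorem \ref{thm:omega}.

\begin{thebibliography}{99}

\bibitem{AAS} A. Abdollahi, F. Ashraf, and S. M. Shaker, The symmetric group of degree six can be covered by 13 and no fewer proper subgroups, \emph{Bull. Malays. Math. Sci. Soc.} 30 (2007), 57--58.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{Ba} Zs. Baranyai, On the factorization of the complete uniform hypergraph, in \emph{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 91--108.

\bibitem{B} S. R. Blackburn, Sets of permutations that generate the symmetric group pairwise, \emph{J. Combin. Theory Ser. A} 113 (2006), 1572--1581.

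\bibitem{BS} A. E. Brouwer and A. Schrijver, Uniform hypergraphs, in \emph{Packing and Covering in Combinatorics}, Math. Centre Tracts 106, Amsterdam, 1979, 39--73.

\bibitem{C} J. H. E. Cohn, On $n$-sum groups, \emph{Math. Scand.} 75 (1994), 44--58.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{EKR} P. Erd\H{o}s, C. Ko, and R. Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.

\bibitem{FK} P. Frankl and A. Kupavskii, Partition-free families of sets, \emph{Proc. Lond. Math. Soc.} 119 (2019), 440--468.

\bibitem{FGM} F. Fumagalli, M. Garonzi, and A. Mar\'oti, On the maximal number of elements pairwise generating the symmetric group of even degree, \emph{Discrete Math.} 345 (2022), 112776.

\bibitem{GM} C. Godsil and K. Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic Approaches}, Cambridge University Press, 2016.

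\bibitem{KNS} L.-C. Kappe, D. Nikolova-Popova, and E. Swartz, On the covering number of small symmetric groups and some sporadic simple groups, \emph{Groups Complex. Cryptol.} 8 (2016), 135--154.

\bibitem{K} D. J. Kleitman, Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint, \emph{J. Combin. Theory} 5 (1968), 157--163.

\bibitem{LS} M. W. Liebeck and A. Shalev, Maximal subgroups of symmetric groups, \emph{J. Combin. Theory Ser. A} 75 (1996), 341--352.

\bibitem{L} L. Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{M2} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{M} A. Mar\'oti, Covering the symmetric groups with proper subgroups, \emph{J. Combin. Theory Ser. A} 110 (2005), 97--111.

\bibitem{OS} R. Oppenheim and E. Swartz, On the covering number of $S_{14}$, \emph{Involve} 12 (2019), 89--96.

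\bibitem{St} L. Stringer, \emph{Pairwise generating sets for the symmetric and alternating groups}, Ph.D. thesis, Royal Holloway, University of London, 2008.

\bibitem{Sw} E. Swartz, On the covering number of symmetric groups having degree divisible by six, \emph{Discrete Math.} 339 (2016), 2593--2604; arXiv:1410.7524.

\bibitem{T} M. J. Tomkinson, Groups as the union of proper subgroups, \emph{Math. Scand.} 81 (1997), 191--198.

\end{thebibliography}

\end{document}
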